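\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}

\title{Elementary Approximation Algorithms for Fair Repetitive Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair repetitive scheduling, $n$ clients share one machine for $m$ days, and each day's jobs must be ordered so that the largest total completion time of a client is as small as possible. Hermelin, Segev, and Shabtay proved four approximation theorems for this problem. We recover all four, with equal or better guarantees, by three short arguments that use neither linear programming nor randomization.
\begin{itemize}
\item For day-dependent processing times, a $2$-approximation is obtained by repeating one step $n^2$ times: sort by Smith's rule, and add $1$ to the weight of the worst-served client. For a constant number of days, a single knapsack-type table gives an approximation scheme.

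\item For day-invariant processing times, an explicit family of cyclic shifts exceeds the optimum by less than the length of one day. This yields a polynomial-time approximation scheme, which subsumes both the earlier $(\frac{1+\sqrt2}{2}+\eps)$-approximation and the earlier quasi-polynomial scheme.
\end{itemize}
\end{abstract}

\section{Introduction}

When a service is offered to the same people day after day, those who wait on one day can be compensated on another. Fair repetitive scheduling, introduced by Heeger et al.~\cite{Heeger} and extended by Hermelin et al.~\cite{HMNPS}, asks how evenly this compensation can be arranged. For the total completion time criterion, the first general approximation guarantees are due to Hermelin, Segev, and Shabtay~\cite{HSS}. Their proofs draw on the ellipsoid method, enumeration of batchings, configuration LPs, and concentration inequalities. The purpose of this paper is to reach the same guarantees without these tools. All proofs are self-contained.

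\subsection{Model description and notation}

\paragraph{Instances and solutions.} There are $n\ge2$ clients and $m$ days. On day $i\in[m]$, client $j\in[n]$ submits a job $(i,j)$ of non-negative integer length $p_{i,j}$, and we assume that not all lengths are zero. A solution $\pi$ specifies, for each day, the order in which a single machine runs that day's jobs, starting at time $0$. The general case is called the \emph{day-dependent model}. In the \emph{day-invariant model}, $p_{i,j}=p_j$ for all $i$.

\paragraph{Objective.} Let $C_{i,j}(\pi)$ be the completion time of $(i,j)$, that is, the total length of this job and of those preceding it on day $i$. We put
\[ C_j(\pi)=\sum_{i\in[m]}C_{i,j}(\pi), \qquad K(\pi)=\max_{j\in[n]}C_j(\pi), \]
and seek to minimize $K(\pi)$. Throughout, $\pi^*$ is an optimal solution and $K^*=K(\pi^*)$. Running times count arithmetic operations, and $\tilde O(f)$ stands for $O(f\log^{O(1)}f)$.

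\subsection{Prior work and open questions}

\paragraph{Hardness results.} The problem is strongly NP-hard in general, and polynomially solvable for two days~\cite{HMNPS}. Koren, Pinedo, and Shabtay~\cite{KPS} recently proved that three days already make it NP-hard.

\paragraph{Algorithmic findings.} Heuristics were studied by Plotkin et al.~\cite{Plotkin}. The work closest to ours is~\cite{HSS}, whose four theorems are listed below next to the bounds proved here.\footnote{Koren et al.~\cite{KPS} also point to recent work extending the model to richer machine environments. We have not been able to consult that work, and claim no priority over it.} As in~\cite{HSS}, the day-invariant bounds omit the $O(nm)$ time needed to write out all $m$ orders.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\hline
Model & Ratio & Time in~\cite{HSS} & Time here \\
\hline
Day-dependent & $2$ & polynomial (ellipsoid) & $O(mn^3\log n)$, Theorem~\ref{thm:two} \\
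Day-dependent & $1+\eps$ & $n^{\tilde O(m/\eps^2)}$ & $n^{\tilde O(m/\eps)}$, Theorem~\ref{thm:few} \\
Day-invariant & $\frac{1+\sqrt2}{2}+\eps$ & $n^{\tilde O(1/\eps^3)}$ & $n^{O(1)}$, Theorem~\ref{thm:inv} with $\eps=\frac15$ \\
Day-invariant & $1+\eps$ & $n^{\tilde O(\log\log n/\eps^9)}$ & $n^{\tilde O(1/\eps^2)}$, Theorem~\ref{thm:inv} \\
\hline
\end{tabular}
\end{center}

\paragraph{Open questions.} The authors of~\cite{HSS} asked whether their factor $2$ can be achieved combinatorially. Their results also leave open whether the day-invariant model has an approximation scheme that runs in polynomial time. Both answers turn out to be positive.

\subsection{Main results}

\paragraph{The day-dependent model: $\boldsymbol{2}$-approximation.} In Section~\ref{sec:two}, the exponential-size relaxation of~\cite{HSS}, its separation oracle, and its rounding step are all replaced by repeated sorting. The analysis estimates one sum from above and from below.

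\begin{theorem}\label{thm:two}
In the day-dependent model, a solution $\pi$ with $K(\pi)\le2K^*$ can be found in $O(mn^3\log n)$ time.
\end{theorem}

\paragraph{The day-dependent model: PTAS for $\boldsymbol{m=O(1)}$ days.} In Section~\ref{sec:few}, jobs receive deadlines from a fixed grid. The work due by time $t$ is simply compared with $t$, so there are no batch capacities to guess, and no estimate of $K^*$ is needed.

\begin{theorem}\label{thm:few}
In the day-dependent model, for every $\eps\in(0,1]$, a solution $\pi$ with $K(\pi)\le(1+\eps)K^*$ can be found in $n^{\tilde O(m/\eps)}$ time.
\end{theorem}

\paragraph{The day-invariant model: PTAS.} In Section~\ref{sec:inv}, we write down a solution in closed form whose ratio is at most $1+2/m$. Together with Theorem~\ref{thm:few}, this one formula replaces Sections~4 and~5 of~\cite{HSS}.

\begin{theorem}\label{thm:inv}
In the day-invariant model, for every $\eps\in(0,1]$, a solution $\pi$ with $K(\pi)\le(1+\eps)K^*$ can be found in $n^{\tilde O(1/\eps^2)}+O(nm)$ time.
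\end{theorem}

\subsection{Related work}

Several ingredients below are borrowed, although no proof depends on a cited result.

\paragraph{Weighted completion times.} Sorting by the ratio of length to weight is Smith's rule~\cite{Smith}. The sum of pairwise minima in Section~\ref{sec:two} is the cost of weighted round robin, also called proportional sharing. Its comparison with the optimum (Lemma~\ref{lem:upper}) is familiar from non-clairvoyant scheduling~\cite{MPT,KimChwa} and coordination mechanisms~\cite{Cole}. Adding weight to the worst-served client resembles fictitious play~\cite{Brown}. Our contribution is the observation that, by monotonicity, this process visits a single deterministic $2$-approximate solution within $n^2$ rounds (Lemma~\ref{lem:lower}). The proof in~\cite{HSS} instead follows the LP approach of~\cite{Queyranne,Hall}.

\paragraph{Rounding and dynamic programming.} A geometric grid and a client-by-client table of rounded loads are already used in~\cite{HSS}, and Section~\ref{sec:few} is a streamlined version of that argument. The underlying tools are the knapsack rounding of Ibarra and Kim~\cite{IbarraKim} and Jackson's earliest-deadline rule~\cite{Jackson}.

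\paragraph{Search games.} The fractional version of the day-invariant model is the zero-sum game of searching boxes with given costs, whose solution is known~\cite{Condon,AL,HLP}. The weighted average in Lemma~\ref{lem:avg}, and the idea of equalizing the clients by choosing the first one in proportion to its length, come from that literature. We round these proportions as in systematic sampling~\cite{Madow}, and compute the resulting error exactly. Treating few days and many days separately follows~\cite{HSS}.

\section{The Day-Dependent Model: \texorpdfstring{$\boldsymbol{2}$}{2}-Approximation}\label{sec:two}

This section proves Theorem~\ref{thm:two}. The algorithm is stated in Section~\ref{sub:alg} and analyzed in Section~\ref{sub:analysis}.

\subsection{The reweighting algorithm}\label{sub:alg}

Give every client the weight $w_j=1$, and perform $n^2$ rounds of the following form.
\begin{enumerate}
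\item Build a solution by sorting the jobs of each day $i$ in non-decreasing order of $p_{i,j}/w_j$, breaking ties arbitrarily.
\item Pick a client whose total completion time in this solution is largest, and add $1$ to its weight.
\end{enumerate}
Return the best of the $n^2$ solutions. Each round consists of $m$ sorts, so the running time is $O(mn^3\log n)$.

\subsection{Analysis}\label{sub:analysis}

Let $A$ be the value of the returned solution. From now on $w$ denotes the \emph{final} weights, so that $\sum_jw_j=n^2+n$. Define
\[ \Phi=\sum_{i\in[m]}\ \sum_{j,k\in[n]}\min\{w_jp_{i,k},\,w_kp_{i,j}\},
\qquad D=\sum_{i\in[m]}\sum_{j\in[n]}w_jp_{i,j}. \]
Thus $D$ is the part of $\Phi$ in which $j=k$.

\begin{lemma}\label{lem:lower}
$\Phi\ge n^2A$.
\end{lemma}
\begin{proof}
Since $\sum_j(w_j-1)=n^2$, it is enough to show that every client $j$ satisfies
\begin{equation}\label{eq:client}
(w_j-1)A\ \le\ \sum_{i\in[m]}\sum_{k\in[n]}\min\{w_jp_{i,k},\,w_kp_{i,j}\}.
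\end{equation}
This is trivial if $j$ was never picked. Otherwise, consider the solution $\sigma$ of the last round in which $j$ was picked, so that $C_j(\sigma)=K(\sigma)\ge A$. When $\sigma$ was built, $j$ had weight $w_j-1$ and every client $k$ had weight at most $w_k$. Hence, if $k=j$ or $k$ precedes $j$ on day $i$ of $\sigma$, then $p_{i,k}/w_k\le p_{i,j}/(w_j-1)$, and therefore
\[ (w_j-1)\,p_{i,k}\ \le\ \min\{w_jp_{i,k},\,w_kp_{i,j}\}. \]
Summed over all such pairs $(i,k)$, the left side is $(w_j-1)C_j(\sigma)$, which gives~\eqref{eq:client}.
\end{proof}

\begin{lemma}\label{lem:upper}
$\Phi+D\le2(n^2+n)K^*$.
\end{lemma}
\begin{proof}
Expand $\sum_jw_jC_j(\pi^*)$. On day $i$, each client $j$ contributes $w_jp_{i,j}$, and each unordered pair $\{j,k\}$ of distinct clients contributes either $w_jp_{i,k}$ or $w_kp_{i,j}$, depending on their order. Since $\Phi-D$ counts the smaller of these two numbers twice,
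\[ D+\frac{\Phi-D}{2}\ \le\ \sum_{j\in[n]}w_jC_j(\pi^*)\ \le\ (n^2+n)K^*. \qedhere \]
\end{proof}

\paragraph{Concluding the proof of Theorem~\ref{thm:two}.} By the inequality of arithmetic and geometric means,
\[ \min\{w_jp_{i,k},\,w_kp_{i,j}\}\ \le\ \sqrt{w_jp_{i,j}\cdot w_kp_{i,k}}\ \le\ \tfrac12\,(w_jp_{i,j}+w_kp_{i,k}). \]
Summing over $i,j,k$ gives $\Phi\le nD$, so $D\ge nA$ by Lemma~\ref{lem:lower}. Consequently,
\[ (n^2+n)A\ \le\ \Phi+D\ \le\ 2(n^2+n)K^*, \]
that is, $A\le2K^*$. \qed

\section{The Day-Dependent Model: PTAS for \texorpdfstring{$\boldsymbol{m=O(1)}$}{m=O(1)} Days}\label{sec:few}

This section proves Theorem~\ref{thm:few}. After replacing $\eps$ by $1/\lceil5/\eps\rceil$, we may assume that $1/\eps\ge5$ is an integer and aim for the ratio $1+5\eps$. Section~\ref{sub:plans} reduces the problem to choosing deadlines, and Section~\ref{sub:dp} chooses them.

\subsection{Deadline plans}\label{sub:plans}

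\paragraph{Definitions and notation.} Let $U=\max_i\sum_jp_{i,j}$ be the length of the longest day. Some job completes at time $U$ in $\pi^*$, so $U\le K^*$. Define the grid
\[ T=\Big\{\frac{U}{(1+\eps)^{\ell}}\ :\ \ell=0,1,\ldots,\tfrac1\eps\big\lceil\log_2\tfrac m\eps\big\rceil\Big\}. \]
As $(1+\eps)^{1/\eps}\ge2$, its smallest point is at most $\eps K^*/m$. Rounding any $x\in[0,U]$ up to the grid therefore gives at most $(1+\eps)x+\eps K^*/m$.

A \emph{plan} assigns a deadline $d_{i,j}\in T$ to every job, and its \emph{cost} is $\max_j\sum_id_{i,j}$. For $i\in[m]$ and $t\in T$, its \emph{load} is the work due by time $t$ on day $i$, measured in whole units of $\eps t/n$:
\[ \lambda_{i,t}=\sum_{j:\ d_{i,j}\le t}\Big\lfloor\frac{p_{i,j}}{\eps t/n}\Big\rfloor. \]
The plan is \emph{admissible} if all its loads are at most $n/\eps$.

\begin{lemma}\label{lem:plan}
Take a cheapest admissible plan, and let $\pi$ run the jobs of each day in non-decreasing order of deadline. Then $K(\pi)\le(1+5\eps)K^*$.
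\end{lemma}
\begin{proof}
Rounding every $C_{i,j}(\pi^*)$ up to the grid produces a plan of cost at most $(1+2\eps)K^*$. The jobs that are due by $t$ on day $i$ in this plan finish by time $t$ in $\pi^*$. Their total length is thus at most $t$, and their load is at most $n/\eps$. So admissible plans exist, and a cheapest one, $d$, costs at most $(1+2\eps)K^*$.

Now fix a job $(i,j)$ and let $t=d_{i,j}$. In $\pi$, only jobs due by $t$ precede it. Each floor loses less than one unit, so
\[ C_{i,j}(\pi)\ \le\sum_{k:\ d_{i,k}\le t}p_{i,k}\ \le\ \frac{\eps t}{n}\,(\lambda_{i,t}+n)\ \le\ (1+\eps)\,d_{i,j}. \]
Summing over the days gives $K(\pi)\le(1+\eps)(1+2\eps)K^*\le(1+5\eps)K^*$.
\end{proof}

\subsection{The dynamic programming algorithm}\label{sub:dp}

\paragraph{States and recursion.} Loads are sums of non-negative integer contributions, one per client. Let $v(j,c)$ be the load vector contributed by client $j$ when its deadlines are $c\in T^m$. For $\lambda\in\{0,\ldots,n/\eps\}^{[m]\times T}$, let $F(j,\lambda)$ be the least cost of a plan for clients $1,\ldots,j$ whose load vector is $\lambda$, or $\infty$ if there is none. Then $F(0,0)=0$, $F(0,\lambda)=\infty$ for $\lambda\neq0$, and
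\[ F(j,\lambda)=\min_{c\in T^m:\ v(j,c)\le\lambda}\ \max\Big\{F\big(j-1,\lambda-v(j,c)\big),\ \sum_{i\in[m]}c_i\Big\}. \]
Backtracking from a minimizer of $F(n,\cdot)$ yields a cheapest admissible plan.

\paragraph{Running time.} There are $n(n/\eps+1)^{m|T|}$ entries to compute, each a minimum over at most $|T|^m$ choices, for a total time of $(n/\eps)^{O(m|T|)}$. Since $|T|=O(\frac1\eps\log\frac m\eps)$ and $1/\eps\le n^{\log_2(1/\eps)}$, this is $n^{\tilde O(m/\eps)}$. With Lemma~\ref{lem:plan}, Theorem~\ref{thm:few} follows. \qed

\section{The Day-Invariant Model: PTAS}\label{sec:inv}

This section proves Theorem~\ref{thm:inv}. Write $P=\sum_jp_j$ for the length of a day. We first observe that a solution treating all clients almost equally must be almost optimal, and then exhibit such a solution.

\subsection{Lower-bounding method}

\begin{lemma}\label{lem:avg}
$K^*\ge mP/2$, and every solution $\pi$ satisfies $\min_jC_j(\pi)\le K^*$.
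\end{lemma}
\begin{proof}
Whatever the order on day $i$, we have $\sum_jp_jC_{i,j}(\pi)=\sum_{j\le k}p_jp_k\ge P^2/2$. Hence the weighted average $\mu=\sum_j\frac{p_j}{P}\,C_j(\pi)$ is the same for all solutions, and $\mu\ge mP/2$. Evaluating it at $\pi$ and at $\pi^*$ gives $\min_jC_j(\pi)\le\mu\le K^*$.
\end{proof}

\subsection{The rotation algorithm}

Let $Q_j=p_1+\cdots+p_j$, with $Q_0=0$. For each $s\in[n]$, use the cyclic order $s,s+1,\ldots,n,1,\ldots,s-1$ on exactly
\[ a_s=\Big\lfloor\frac{mQ_s}{P}\Big\rfloor-\Big\lfloor\frac{mQ_{s-1}}{P}\Big\rfloor \]
days. These non-negative integers sum to $m$, so they define a solution $\pi$. They take $O(n)$ time to compute, and $\pi$ takes $O(nm)$ time to write out.

\subsection{Analysis}

\begin{lemma}\label{lem:rot}
$K(\pi)<K^*+P\le(1+2/m)K^*$.
\end{lemma}
\begin{proof}
On a day that starts with client $s$, client $j$ completes at time $Q_j-Q_{s-1}+P$ if $s>j$, and at time $Q_j-Q_{s-1}$ if $s\le j$. The second case occurs on $a_1+\cdots+a_j=\lfloor mQ_j/P\rfloor$ days. Therefore
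\[ C_j(\pi)\ =\ \Big(mP-\sum_{s\in[n]}a_sQ_{s-1}\Big)+\Big(mQ_j-P\Big\lfloor\frac{mQ_j}{P}\Big\rfloor\Big). \]
The first bracket does not depend on $j$, and the second lies in $[0,P)$. So $K(\pi)<\min_jC_j(\pi)+P$, and Lemma~\ref{lem:avg} gives both claimed inequalities.
\end{proof}

\paragraph{Concluding the proof of Theorem~\ref{thm:inv}.} If $m\ge2/\eps$, return the rotation solution, whose ratio is at most $1+\eps$ by Lemma~\ref{lem:rot}. If $m<2/\eps$, apply Theorem~\ref{thm:few}, which then takes $n^{\tilde O(1/\eps^2)}$ time. \qed

\section{Concluding Remarks}

We close with two questions that the arguments above do not settle.

\paragraph{Going below $\boldsymbol{2}$.} Section~\ref{sec:two} bounds $K^*$ from below by the least possible weighted average of the clients' totals. For $n$ unit jobs on a single day, this bound is at most $(n+1)/2$ under any weights, while $K^*=n$. Can a stronger lower bound lead to a constant ratio below $2$?

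\paragraph{Exact solutions for day-invariant instances.} It is not known whether the day-invariant model is NP-hard~\cite{HSS,KPS}. Lemmas~\ref{lem:avg} and~\ref{lem:rot} confine its optimum to the explicit interval $[\mu,\mu+P)$, for any number of days. Can the optimum be located within this interval in polynomial time?

\begin{thebibliography}{99}

\bibitem{AL}
S.~Alpern and T.~Lidbetter.
Mining coal or finding terrorists: The expanding search paradigm.
\emph{Operations Research}, 61(2):265--279, 2013.

\bibitem{Brown}
G.~W. Brown.
Iterative solution of games by fictitious play.
In \emph{Activity Analysis of Production and Allocation}, pages 374--376. Wiley, 1951.

\bibitem{Cole}
R.~Cole, J.~R. Correa, V.~Gkatzelis, V.~Mirrokni, and N.~Olver.
Inner product spaces for MinSum coordination mechanisms.
In \emph{Proceedings of the 43rd ACM Symposium on Theory of Computing}, 2011. arXiv:1010.1886.

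\bibitem{Condon}
A.~Condon, A.~Deshpande, L.~Hellerstein, and N.~Wu.
Algorithms for distributional and adversarial pipelined filter ordering problems.
\emph{ACM Transactions on Algorithms}, 5(2), 2009.

\bibitem{Hall}
L.~A. Hall, A.~S. Schulz, D.~B. Shmoys, and J.~Wein.
Scheduling to minimize average completion time: Off-line and on-line approximation algorithms.
\emph{Mathematics of Operations Research}, 22(3):513--544, 1997.

\bibitem{Heeger}
K.~Heeger, D.~Hermelin, G.~B. Mertzios, H.~Molter, R.~Niedermeier, and D.~Shabtay.
Equitable scheduling on a single machine.
\emph{Journal of Scheduling}, 26(2):209--225, 2023.

\bibitem{HLP}
L.~Hellerstein, T.~Lidbetter, and D.~Pirutinsky.
Solving zero-sum games using best-response oracles with applications to search games.
\emph{Operations Research}, 67(3):731--743, 2019. arXiv:1704.02657.

\bibitem{HMNPS}
D.~Hermelin, H.~Molter, R.~Niedermeier, M.~Pinedo, and D.~Shabtay.
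Fairness in repetitive scheduling.
\emph{European Journal of Operational Research}, 323(3):724--738, 2025.

\bibitem{HSS}
D.~Hermelin, D.~Segev, and D.~Shabtay.
Approximation algorithms for fair repetitive scheduling.
arXiv:2512.25020, 2025.

\bibitem{IbarraKim}
O.~H. Ibarra and C.~E. Kim.
Fast approximation algorithms for the knapsack and sum of subset problems.
\emph{Journal of the ACM}, 22(4):463--468, 1975.

\bibitem{Jackson}
J.~R. Jackson.
Scheduling a production line to minimize maximum tardiness.
Research Report 43, Management Science Research Project, UCLA, 1955.

\bibitem{KimChwa}
J.-H. Kim and K.-Y. Chwa.
Non-clairvoyant scheduling for weighted flow time.
\emph{Information Processing Letters}, 87(1):31--37, 2003.

\bibitem{KPS}
M.~Koren, M.~L. Pinedo, and D.~Shabtay.
New complexity results for fair repetitive scheduling.
arXiv:2608.19952, 2026.

\bibitem{Madow}
W.~G. Madow.
On the theory of systematic sampling, II.
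\emph{Annals of Mathematical Statistics}, 20(3):333--354, 1949.

\bibitem{MPT}
R.~Motwani, S.~Phillips, and E.~Torng.
Nonclairvoyant scheduling.
\emph{Theoretical Computer Science}, 130(1):17--47, 1994.

\bibitem{Plotkin}
A.~Plotkin, Y.~Fink, and D.~Shabtay.
Algorithms for fair repetitive scheduling based on total completion time criterion.
\emph{Computers \& Industrial Engineering}, 212:111659, 2026.

\bibitem{Queyranne}
M.~Queyranne.
Structure of a simple scheduling polyhedron.
\emph{Mathematical Programming}, 58:263--285, 1993.

\bibitem{Smith}
W.~E. Smith.
Various optimizers for single-stage production.
\emph{Naval Research Logistics Quarterly}, 3:59--66, 1956.

\end{thebibliography}

\end{document}
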